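\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\title[Square-root stability of finite-order independence]{Finite-order independence: a short proof of stability, with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Davis's stability theorem for finite-order independence. Let $A,B$ be finite-dimensional unital $^*$-subalgebras of a $\mathrm{II}_1$ factor whose minimal projections have trace at least $\delta$, and suppose that their centered alternating moments of length at most $2n$ are bounded by a small number $\varepsilon$. We find a unitary $u$ with $\norm{u-1}_\infty\le C(n,\delta)\sqrt\varepsilon$ for which $uAu^*$ and $B$ are $n$-independent. Davis obtained the exponent $1/(2n^2+2n+1)$, and we show that $1/2$ is optimal for every $n$. The proof decreases the sum of the squared moments by means of its second derivative. It uses no free products, ultrapowers, asymptotic freeness, or inverse function theorem. It also applies to all sufficiently large matrix algebras.
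\end{abstract}
\maketitle

\section{Introduction}

We ask how far one of two nearly independent subalgebras of a $\mathrm{II}_1$ factor must be moved to make the pair independent up to a given order. For finite-dimensional subalgebras, Davis~\cite{davis} bounded this distance by a small power of the error. We give a short, self-contained proof of his theorem, which also determines the best power.

Let $(M,\tau)$ be a tracial von Neumann algebra, and call $x\in M$ \emph{centered} if $\tau(x)=0$. For unital von Neumann subalgebras $A,B\subseteq M$ and $n\ge1$, the \emph{defect} of order $n$ is
\[
\varepsilon_n(A,B):=\sup\abs{\tau(a_1b_1\cdots a_rb_r)},
\]
where $1\le r\le n$ and the $a_j\in A$, $b_j\in B$ range over centered contractions. In Popa's terminology~\cite{popa-ks}, $A$ and $B$ are \emph{$n$-independent} when $\varepsilon_n(A,B)=0$.

\subsection*{The stability theorem}

\begin{introthm}[Theorem~\ref{thm:stability}]\label{introthm:stability}
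For $n\ge1$ and $\delta>0$, there are $\varepsilon_0>0$ and $C<\infty$ such that the following holds in every $\mathrm{II}_1$ factor $M$. If $A,B\subseteq M$ are finite-dimensional unital $^*$-subalgebras whose minimal projections all have trace at least $\delta$, and $\varepsilon_n(A,B)\le\varepsilon_0$, then $uAu^*$ and $B$ are $n$-independent for some unitary $u\in M$ with
\[
\norm{u-1}_\infty\le C\,\varepsilon_n(A,B)^{1/2}.
\]
\end{introthm}

Davis's theorem~\cite[Theorem~3.1]{davis} has the same hypotheses, with the isomorphism classes of $A$ and $B$ fixed, and has the exponent $1/(2n^2+2n+1)$ in place of $1/2$. Since $\varepsilon_n(A,B)\le1$, it follows from Theorem~\ref{introthm:stability}. Davis left open whether his exponent could be improved. An example built from a dihedral group shows that, at each order $n$, no exponent larger than $1/2$ is possible (Proposition~\ref{prop:optimal}).

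Theorem~\ref{introthm:stability} remains true for $M=M_N(\C)$ with $N$ large (Proposition~\ref{prop:matrices}). In that setting, \cite[Corollary~8.3]{davis} gives stability without a rate. For completeness, we also derive from Theorem~\ref{introthm:stability} Davis's lifting theorem for hyperfinite subalgebras of ultraproducts (Corollary~\ref{cor:lifting}).

\subsection*{Earlier proofs}
Houdayer and Ioana~\cite[Lemmas~5.2--5.4]{houdayer-ioana} removed the moments of order one by a sequence of small conjugations, each found by inverting the Gram matrix of the gradients of the moments. Patchell and Shiner~\cite[Theorem~2.5]{patchell-shiner} and Davis~\cite[Theorem~2.7]{davis} carried this to order $n$. Control of the Gram matrix requires information about moments of order $2n$. Under a hypothesis of order $n$ alone, some gradients may vanish.

Davis therefore conjugates first by a unitary that is free from $A$ and $B$, and bounds the new Gram matrix from below by a computation in a free product~\cite[Proposition~3.8]{davis}. He reproduces the relevant moments exactly inside $M$, using Popa's asymptotic freeness theorem~\cite{popa-free} and one correction by the Gram inverse~\cite[Theorem~3.3]{davis}. A second such correction finishes the proof. Ma, Wu, and Ye~\cite{ma-wu-ye} proved the lifting theorem at order one along similar lines, with a free symmetry supplied by Popa's theorem.

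The closest precedent for our argument is \cite[Appendix~A]{davis}. There Davis avoids Popa's theorem by using second derivatives, for abelian algebras at order one and without a rate. That proof passes to an ultraproduct, analyzes the Hessian in the corners cut out by minimal projections, and applies a second-order inverse function theorem. The use of higher derivatives at a degenerate point is classical; see~\cite{avakov,sussmann}.

\subsection*{The method}
We work with a single real function, a weighted sum $\Delta^2$ of the squared moments, and we make no use of its gradient. We conjugate $A$ by $e^{ith}$, where
\[
h=\Ree\bigl(x^{1/2}vy^{1/2}\bigr),
\]
$x,y$ are positive contractions, and $v$ is a unitary that is weakly close to $0$. The first derivatives of the moments are then negligible. After Dixmier averaging~\cite{dixmier} over $v$, the second derivative of $\Delta^2$ becomes $-\beta(x,y)$ for an explicit \emph{bilinear} form $\beta$. This choice of $h$ imitates an operator-valued semicircular element~\cite{shlyakhtenko}, but only its covariance matters, so no freeness is needed.

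The main observation is that $\beta$ cuts each word into two pieces and takes their traces separately. If a word has length at most $2n$, one piece has length at most $n$, and words that short are almost orthonormal when the defect of order $n$ is small. Testing $\beta$ on the two halves of a word therefore recovers the trace of that word, up to terms coming from longer words. This gives $x,y$ with $\beta(x,y)$ at least a constant times $\Delta$. A step of size about $\sqrt\Delta$ then shrinks $\Delta$ by a fixed factor, and we iterate, as in~\cite{houdayer-ioana,patchell-shiner}.

\subsection*{Organization}
Sections~\ref{sec:variation} and~\ref{sec:stability} contain the whole proof of Theorem~\ref{introthm:stability}. The only properties of a $\mathrm{II}_1$ factor used there are that its center is trivial and that it contains a Haar unitary. Section~\ref{sec:complements} treats optimality, matrices, and lifting.

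\subsection*{Conventions}
We fix $n$ and $\delta$ throughout. The notations $X=O(Y)$ and $\abs X\lesssim Y$ mean that $\abs X\le KY$ for a constant $K$ depending only on $n$ and $\delta$. We write $\norm x_2=\tau(x^*x)^{1/2}$ and $\Ree x=(x+x^*)/2$.

\section{Short words and the second variation}\label{sec:variation}

In this section, $(M,\tau)$ is any tracial von Neumann algebra, and $A,B$ are finite-dimensional unital $^*$-subalgebras whose minimal projections have trace at least $\delta$. We replace the defect by a Euclidean version, show that short words are almost orthonormal, and expand the squared defect to second order.

\subsection{Words and the defect}

The trace bound gives $\dim A\le\delta^{-2}$ and $\norm a_\infty\le\delta^{-1/2}\norm a_2$ for $a\in A$, and likewise for $B$. Choose $L^2$-orthonormal bases of the centered parts of $A$ and $B$ consisting of self-adjoint elements, and treat them as two disjoint alphabets. A \emph{word} is a finite string of letters taken alternately from the two alphabets. It may begin in either alphabet, and it may be empty. We write $\abs w$ for the length of $w$ and $w^*$ for its reversal. Inside a trace, a word stands for the product of its letters, the empty product being $1$. There are $O(1)$ words of length at most $2n$, and their products have norm $O(1)$.

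Let $\cW$ be the set of words of length $2,4,\ldots,2n$. It is invariant under reversal and cyclic rotation. Set
\[
\Delta=\Delta(A,B):=\Bigl(\sum_{w\in\cW}\frac{\abs{\tau(w)}^2}{\abs w}\Bigr)^{1/2}.
\]
Each letter is centered and has norm $O(1)$. Conversely, each centered contraction in $A$ or $B$ is a combination of letters with coefficients of modulus at most $1$. Hence
\begin{equation}\label{eq:defects}
\Delta\lesssim\varepsilon_n(A,B)\lesssim\Delta,
\end{equation}
and in particular $\Delta=O(1)$. Whenever we conjugate $A$, we conjugate its alphabet by the same unitary.

The next lemma is the usual centering argument; compare \cite[Lemma~2.1]{davis} and \cite[Lemma~2.2]{patchell-shiner}.

\begin{lemma}\label{lem:orthonormal}
If $p,q$ are words with $\abs p+\abs q\le2n$, then $\tau(p^*q)=\mathbf 1_{p=q}+O(\Delta)$.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_\ell$ be centered elements taken alternately from the two algebras, with $1\le\ell\le2n$. We claim that
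\begin{equation}\label{eq:alternating}
\abs{\tau(z_1\cdots z_\ell)}\lesssim\Delta\prod_j\norm{z_j}_\infty .
\end{equation}
This is clear for $\ell=1$, and for even $\ell$ it follows from \eqref{eq:defects} and traciality. For odd $\ell\ge3$, write $z_\ell z_1=\tau(z_\ell z_1)+z$. Then
\[
\tau(z_1\cdots z_\ell)=\tau(z_\ell z_1)\,\tau(z_2\cdots z_{\ell-1})+\tau(zz_2\cdots z_{\ell-1}),
\]
and \eqref{eq:alternating} follows by induction on $\ell$.

The lemma is trivial if both words are empty. If exactly one is empty, or if they begin in different alphabets, then \eqref{eq:alternating} applies to $p^*q$. Otherwise $p=ep'$ and $q=fq'$ with letters $e,f$ from the same alphabet, and $ef=\mathbf 1_{e=f}+z$ with $z$ centered. Applying \eqref{eq:alternating} to $p'^*zq'$ gives $\tau(p^*q)=\mathbf 1_{e=f}\,\tau(p'^*q')+O(\Delta)$, and we conclude by induction on $\abs p$.
\end{proof}

\subsection{The second variation}

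A \emph{cut} is an ordered pair $(p,q)$ of words whose concatenation $pq$ belongs to $\cW$. For a cut, set
\[
\theta_{p,q}:=\begin{cases}(-1)^{\abs p},&\text{if neither word is empty},\\ 1/2,&\text{otherwise},\end{cases}
\qquad
\lambda_{p,q}:=\theta_{p,q}\,\overline{\tau(pq)} .
\]
If $(p,q)$ is a cut, then so are $(q,p)$ and $(p^*,q^*)$, and
\begin{equation}\label{eq:symmetries}
\lambda_{q,p}=\lambda_{p,q},\qquad
\lambda_{p^*,q^*}=\overline{\lambda_{p,q}},\qquad
\lambda_{p,q}=O(\Delta).
\end{equation}
For self-adjoint $h\in M$, define
\[
H(h):=\sum_{(p,q)}\lambda_{p,q}\,\tau(hphq).
\]
Here and below, such sums run over all cuts. By \eqref{eq:symmetries}, $H(h)$ is real.

\begin{lemma}\label{lem:taylor}
Let $0<t\le1$, and let $h\in M$ be a self-adjoint contraction with $\abs{\tau(hw)}\le t^2$ for all $w\in\cW$. Then
\[
\Delta(e^{ith}Ae^{-ith},B)^2=\Delta^2-t^2H(h)+O(t^3\Delta+t^4).
\]
\end{lemma}

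\begin{proof}
Let $w=z_1\cdots z_\ell\in\cW$, and let $w^{(j)}$ be its rotation beginning at $z_j$. Set $\sigma_j=1$ if $z_j$ is a letter of $A$, and $\sigma_j=-1$ otherwise. After the conjugation, the trace of $w$ is
\begin{equation}\label{eq:moment}
f_w(t):=\tau\bigl(e^{i\sigma_1th}z_1\,e^{i\sigma_2th}z_2\cdots e^{i\sigma_\ell th}z_\ell\bigr).
\end{equation}
With $S(w):=\sum_{pq=w}\theta_{p,q}\tau(hphq)$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
f_w(t)-\tau(w)=it\sum_{j=1}^\ell\sigma_j\tau(hw^{(j)})-\frac{t^2}2\sum_{j=1}^\ell S(w^{(j)})+O(t^3).
\end{equation}
Indeed, the two cuts of $w^{(j)}$ with an empty piece account for the term in which $h^2$ comes from the $j$th exponential. The term in which one $h$ comes from each of the positions $j\ne k$ has coefficient $-t^2(-1)^{k-j}$, and it is counted once in $S(w^{(j)})$ and once in $S(w^{(k)})$.

By hypothesis, the first term on the right of \eqref{eq:taylor} is $O(t^3)$. Hence $f_w(t)-\tau(w)=O(t^2)$, and
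\[
\abs{f_w(t)}^2=\abs{\tau(w)}^2-t^2\Ree\sum_{j=1}^\ell\overline{\tau(w)}\,S(w^{(j)})+O(t^3\Delta+t^4).
\]
We divide by $\ell$ and sum over $w\in\cW$. For each $j$, the map $w\mapsto w^{(j)}$ permutes the words of length $\ell$ and preserves their traces. The middle terms therefore add up to $-t^2\Ree\sum_w\overline{\tau(w)}S(w)=-t^2H(h)$.
\end{proof}

\section{Decreasing the defect in factors}\label{sec:stability}

We keep the notation of Section~\ref{sec:variation} and prove the following theorem.

\begin{theorem}[Square-root stability]\label{thm:stability}
There are $\varepsilon_0=\varepsilon_0(n,\delta)>0$ and $C=C(n,\delta)<\infty$ for which the following is true. Let $M$ be a $\mathrm{II}_1$ factor, and let $A,B\subseteq M$ be finite-dimensional unital $^*$-subalgebras whose minimal projections have trace at least $\delta$. If $\varepsilon:=\varepsilon_n(A,B)\le\varepsilon_0$, then some unitary $u\in M$ satisfies
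\[
\varepsilon_n(uAu^*,B)=0,\qquad\norm{u-1}_\infty\le C\sqrt\varepsilon .
\]
\end{theorem}

In view of Lemma~\ref{lem:taylor}, we look for $h$ that is almost orthogonal to $\cW$ and has $H(h)\gtrsim\Delta$. Consider the complex bilinear form
\[
\beta(x,y):=\sum_{(p,q)}\lambda_{p,q}\,\tau(xp)\,\tau(yq)\qquad(x,y\in M).
\]
By \eqref{eq:symmetries}, it is symmetric, and it is real when $x$ and $y$ are self-adjoint. We first find positive $x,y$ at which $\beta$ is large, and then convert them into $h$. The proof of the theorem follows Lemma~\ref{lem:averaging}.

\subsection{Cutting words in half}

The next proposition holds in every tracial von Neumann algebra.

\begin{proposition}\label{prop:halves}
There are $c,\Delta_0\in(0,1]$, depending only on $n,\delta$, such that if $0<\Delta\le\Delta_0$, then $\beta(x,y)\ge4c\Delta$ for some positive contractions $x,y\in M$.
\end{proposition}

\begin{proof}
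Let $\norm\beta$ be the supremum of $\abs{\beta(x,y)}$ over contractions. For $1\le r\le n$, let $m_r$ be the maximum of $\abs{\tau(w)}$ over the words of length $2r$. Write a word attaining $m_r$ as $p_0q_0$ with $\abs{p_0}=\abs{q_0}=r$, and consider
\[
\beta(p_0^*,q_0^*)=\sum_{(p,q)}\lambda_{p,q}\,\tau(p_0^*p)\,\tau(q_0^*q).
\]
The cuts with $\abs{pq}>2r$ contribute $O(\sum_{s>r}m_s)$. By Lemma~\ref{lem:orthonormal}, the cut $(p_0,q_0)$ contributes a term of modulus $m_r+O(\Delta^2)$. Each remaining cut has $\abs p+\abs q\le2r$, and hence satisfies
\[
\abs p\le r\ \text{ and }\ p\ne p_0,\qquad\text{or}\qquad\abs q\le r\ \text{ and }\ q\ne q_0 .
\]
By Lemma~\ref{lem:orthonormal}, one of its two traces is $O(\Delta)$. The other is $O(1)$ and $\lambda_{p,q}=O(\Delta)$, so this cut contributes $O(\Delta^2)$. Thus
\[
m_r\lesssim\norm\beta+\Delta^2+\sum_{s>r}m_s .
\]
Using this successively for $r=n,n-1,\ldots,1$, we obtain $\Delta\lesssim\norm\beta+\Delta^2$. Hence $\norm\beta\gtrsim\Delta$ if $\Delta_0$ is small. After passing to real and imaginary parts and possibly changing a sign, we have self-adjoint contractions $x_0,y_0$ with $\beta(x_0,y_0)\gtrsim\Delta$.

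It remains to make them positive. Every cut has a nonempty piece, whose trace is $O(\Delta)$ by \eqref{eq:alternating}. Therefore $\beta(1,1)=O(\Delta^2)$, and, for small $\Delta_0$,
\[
\beta(1+x_0,1+y_0)+\beta(1-x_0,1-y_0)=2\beta(1,1)+2\beta(x_0,y_0)\gtrsim\Delta .
\]
For one of the two choices of sign, we may thus take $x=(1\pm x_0)/2$ and $y=(1\pm y_0)/2$.
\end{proof}

\subsection{Averaging and iteration}

\begin{lemma}\label{lem:averaging}
Suppose that $M$ is a $\mathrm{II}_1$ factor. For positive contractions $x,y\in M$ and $\eta>0$, there is a self-adjoint contraction $h\in M$ such that
\[
H(h)\ge\tfrac12\beta(x,y)-\eta,\qquad\abs{\tau(hw)}\le\eta\quad(w\in\cW).
\]
\end{lemma}

\begin{proof}
For $v\in M$, set $g_v:=x^{1/2}vy^{1/2}$ and $h_v:=\Ree g_v$. Write $p_y:=y^{1/2}py^{1/2}$ and $q_x:=x^{1/2}qx^{1/2}$. In $H(h_v)+H(h_{iv})$, the terms containing $g_v$ twice or $g_v^*$ twice cancel. Since $\lambda_{p,q}=\lambda_{q,p}$, the two mixed terms have the same sum, so
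\begin{equation}\label{eq:phase}
H(h_v)+H(h_{iv})=\sum_{(p,q)}\lambda_{p,q}\,\tau(vp_yv^*q_x)=:L(v).
\end{equation}

We now use Dixmier's averaging argument, in its $L^2$ form. Consider the tuples $(vp_yv^*)_{\abs p\le2n}$, with $v$ unitary, in a finite direct sum of copies of $L^2(M)$. Their closed convex hull has a unique element of least norm, which is therefore fixed by all unitary conjugations. Its entries are scalars, because $M$ is a factor, and taking traces shows that they are $\tau(p_y)=\tau(yp)$. Hence there are unitaries $v_1,\ldots,v_k$ for which the norms
\begin{equation}\label{eq:dixmier}
\Bigl\lVert\frac1k\sum_{j=1}^kv_jp_yv_j^*-\tau(yp)\Bigr\rVert_2\qquad(\abs p\le2n)
\end{equation}
are as small as we wish. We make them small enough to force, by Cauchy--Schwarz,
\[
\frac1k\sum_{j=1}^kL(v_j)\ge\beta(y,x)-\eta=\beta(x,y)-\eta .
\]

Let $s\in M$ be a Haar unitary. Replacing every $v_j$ by $s^mv_j$ does not change the norms \eqref{eq:dixmier}. The powers of $s$ are orthonormal, so $\tau(s^mz)\to0$ for each $z\in M$. Taking $m$ large, we may therefore assume that $\abs{\tau(g_{v_j}w)}\le\eta$ for all $j$ and all $w\in\cW$. Since $\cW^*=\cW$, the same bound holds with $h_{v_j}$ or $h_{iv_j}$ in place of $g_{v_j}$. By \eqref{eq:phase}, the mean of $H$ over these $2k$ self-adjoint contractions is at least $(\beta(x,y)-\eta)/2$, so one of them is the required $h$.
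\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Suppose that $0<\Delta\le\Delta_0$. By Proposition~\ref{prop:halves} and Lemma~\ref{lem:averaging}, for every $\eta>0$ there is a self-adjoint contraction $h$ with
\begin{equation}\label{eq:direction}
H(h)\ge c\Delta,\qquad\abs{\tau(hw)}\le\eta\quad(w\in\cW).
\end{equation}
Let $K\ge1$ be the implied constant in Lemma~\ref{lem:taylor}, and set
\[
\kappa:=\min\{\Delta_0,c/(4K)\},\qquad\gamma:=(1-c\kappa/2)^{1/2}<1 .
\]
If $0<\Delta\le\kappa$, take $t:=\sqrt{\kappa\Delta}$ and choose $h$ as in \eqref{eq:direction} with $\eta=t^2$. Since $\Delta\le t\le1$, Lemma~\ref{lem:taylor} gives
\[
\Delta(e^{ith}Ae^{-ith},B)^2\le\Delta^2-ct^2\Delta+2Kt^4=(1-c\kappa+2K\kappa^2)\Delta^2\le\gamma^2\Delta^2 .
\]
Thus, whenever $\Delta\le\kappa$, conjugating $A$ by a unitary within distance $\sqrt\Delta$ of $1$ replaces $\Delta$ by a number at most $\gamma\Delta$. For $\Delta=0$, the unitary $1$ does this.

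Conjugation preserves the traces of the minimal projections, so the step can be repeated with the same constants. We obtain unitaries $u_0=1,u_1,u_2,\ldots$ with
\[
\Delta(u_jAu_j^*,B)\le\gamma^j\Delta,\qquad\norm{u_{j+1}-u_j}_\infty\le\gamma^{j/2}\sqrt\Delta .
\]
They converge in norm to a unitary $u$ with $\Delta(uAu^*,B)=0$ and $\norm{u-1}_\infty\le\sqrt\Delta/(1-\sqrt\gamma)$. The theorem now follows from \eqref{eq:defects}.
\end{proof}

\section{Optimality, matrices, and lifting}\label{sec:complements}

We first show that the square root cannot be improved, even if the distance is measured in $L^2$. We then adapt Lemma~\ref{lem:averaging} to matrix algebras, and finally deduce the lifting theorem.

\subsection{Optimality of the exponent}

\begin{proposition}\label{prop:optimal}
Let $n\ge1$ and $0<\varepsilon<1$. Every $\mathrm{II}_1$ factor $M$ contains unital copies $A,B$ of $\C^2$, with minimal projections of trace $1/2$, such that $\varepsilon_n(A,B)=\varepsilon$ and every unitary $u\in M$ with $\varepsilon_n(uAu^*,B)=0$ satisfies
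\[
\norm{u-1}_\infty\ge\norm{u-1}_2\ge\frac{\sqrt{2\varepsilon}}{\pi n}.
\]
\end{proposition}

\begin{proof}
Let $G=\langle a,b\mid a^2=b^2=(ab)^{2n}=1\rangle$ be the dihedral group of order $4n$, with canonical trace $\tau_G$. The element $z:=(ab)^n=(ba)^n$ is a central involution, so $x\mapsto\tau_G((1+\varepsilon z)x)$ is a faithful tracial state on $\C[G]$. Embed $\C[G]$ unitally in $M$ so that $\tau$ restricts to this state, and let $A$ and $B$ be generated by $a$ and $b$, respectively. Then $\tau(a)=\tau(b)=0$, $\tau((ab)^r)=0$ for $1\le r<n$, and $\tau((ab)^n)=\varepsilon$. Hence $\varepsilon_n(A,B)=\varepsilon$.

Write $u=e^{ih}$ with $h=h^*$ and $\norm h_\infty\le\pi$, so that $\norm h_2\le\frac\pi2\norm{u-1}_2$. Let $f$ be the function \eqref{eq:moment} for $w=(ab)^n$. Then $f(0)=\varepsilon$ and $f(1)=0$. Every rotation of $w$ has product $z$, so $f'(0)=i\sum_j\sigma_j\tau(hz)=0$. Up to signs, $f''(t)$ is a sum of $4n^2$ terms $\tau(hxhy)$ with $x,y$ unitary. Thus $\abs{f''}\le4n^2\norm h_2^2$, and Taylor's formula gives $\varepsilon\le2n^2\norm h_2^2$.
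\end{proof}

\subsection{Large matrix algebras}

\begin{proposition}\label{prop:matrices}
There is $N_0=N_0(n,\delta)$ such that Theorem~\ref{thm:stability} also holds for $M=M_N(\C)$, $N\ge N_0$, with the normalized trace and with constants depending only on $n,\delta$.
\end{proposition}

\begin{proof}
It suffices to establish \eqref{eq:direction} with $c/4$ in place of $c$, since the iteration uses nothing else about $M$. Take $x,y$ from Proposition~\ref{prop:halves}, and define $g_v$, $h_v$, and $L$ as in the proof of Lemma~\ref{lem:averaging}. If $v$ is Haar distributed in $U(N)$, then $\mathbb E\,L(v)=\beta(x,y)$.

Let $\Pi$ be the orthogonal projection of $L^2(M)$ onto the span of the elements $x^{1/2}wy^{1/2}$, $w\in\cW$. Since $\mathbb E\abs{\tau(z^*v)}^2=N^{-2}\norm z_2^2$ for every $z\in M$, we have
\[
\mathbb E\norm{\Pi v}_\infty^2\le N\,\mathbb E\norm{\Pi v}_2^2\le\abs{\cW}/N .
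\]
Set $v':=v-\Pi v$ if $\norm{\Pi v}_\infty\le1$, and $v':=0$ otherwise. In both cases, $\norm{v'}_\infty\le2$, $\norm{v-v'}_\infty\le\norm{\Pi v}_\infty$, and $\tau(g_{v'}w)=0$ for all $w\in\cW$. Hence
\[
\mathbb E\,L(v')=\beta(x,y)+O(\Delta N^{-1/2})\ge2c\Delta
\]
once $N\ge N_0(n,\delta)$. Fix $v'$ with $L(v')\ge2c\Delta$. The self-adjoint contractions $h_{v'}/2$ and $h_{iv'}/2$ are orthogonal to $\cW$, and by \eqref{eq:phase}, one of them has $H\ge c\Delta/4$.
\end{proof}

\subsection{Hyperfinite subalgebras of ultraproducts}

The following consequence of Theorem~\ref{thm:stability} is due to Davis~\cite[Theorem~4.8]{davis}. We use the diagonal argument of \cite[proof of Theorem~1.1]{ma-wu-ye}, in which the lifts at different stages need not be compatible. An ultrafilter is \emph{countably cofinal} if it contains a sequence of sets with empty intersection.

\begin{corollary}\label{cor:lifting}
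Let $\cU$ be a countably cofinal ultrafilter on a set $I$, and let $M=\prod_\cU M_k$ be a tracial ultraproduct of $\mathrm{II}_1$ factors. Let $A,B\subseteq M$ be $n$-independent hyperfinite unital von Neumann subalgebras with separable preduals. Then $A\subseteq\prod_\cU C_k$ and $B\subseteq\prod_\cU D_k$ for some finite-dimensional unital $^*$-subalgebras $C_k,D_k\subseteq M_k$ that are $n$-independent for every $k\in I$.
\end{corollary}

\begin{proof}
A finite-dimensional $C^*$-algebra with a faithful tracial state has a unital trace-preserving embedding into any $\mathrm{II}_1$ factor, unique up to unitary conjugacy. Since $M$ is a $\mathrm{II}_1$ factor whose unitaries have unitary representatives, every finite-dimensional unital $^*$-subalgebra $E\subseteq M$ has unital trace-preserving embeddings $\pi_k:E\to M_k$ with $x=(\pi_k(x))_\cU$ for all $x\in E$.

Choose increasing finite-dimensional unital $^*$-subalgebras $A_m\subseteq A$ and $B_m\subseteq B$ with weakly dense unions, together with such embeddings $\pi_k^m$ of $A_m$ and $\rho_k^m$ of $B_m$. For fixed $m$, the traces of the minimal projections of the images do not depend on $k$, and by \eqref{eq:defects}, the defect of the two images tends to $0$ along $\cU$. By Theorem~\ref{thm:stability}, after conjugating $\pi_k^m$ by unitaries that tend to $1$ along $\cU$, we may assume that the images are $n$-independent for all $k$ in a set $S_m\in\cU$.

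Choose increasing finite sets $F_m$ and $G_m$ spanning $A_m$ and $B_m$, and fix a bounded representative $(x_k)$ of each of their elements $x$. We shrink the sets $S_m$ within $\cU$ so that they decrease, have empty intersection, and satisfy
\[
\norm{\pi_k^m(x)-x_k}_2\le\tfrac1m,\quad\norm{\rho_k^m(y)-y_k}_2\le\tfrac1m\qquad(k\in S_m,\ x\in F_m,\ y\in G_m).
\]
For $k\in S_m\setminus S_{m+1}$, set $C_k:=\pi_k^m(A_m)$ and $D_k:=\rho_k^m(B_m)$. Off $S_1$, take both algebras to be $\C1$. If $x\in F_l$, then the family equal to $\pi_k^m(x)$ on $S_m\setminus S_{m+1}$ for $m\ge l$, and to $0$ off $S_l$, is bounded and represents $x$. Hence the von Neumann algebra $\prod_\cU C_k$ contains every $F_l$, and so contains $A$. The same reasoning applies to $B$.
\end{proof}

At order one, this recovers the answer given in \cite{davis,ma-wu-ye}, for $\mathrm{II}_1$ factors, to the lifting question of Houdayer and Ioana~\cite[after Theorem~5.1]{houdayer-ioana}.

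\end{document}
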